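\documentclass[prd, preprint, nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Galactic Center gamma-ray excess without dwarf galaxy signals \\
from Higgs-portal dark matter with a softly broken $Z_3$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Higgs-portal dark matter in which a real scalar of mass $70-100$ GeV has a partner of equal mass,
required by a $Z_3$ symmetry. A soft breaking of this symmetry lets the partner decay mainly into $b\bar{b}$,
and at the same order makes it slightly heavier. The flux of the Galactic Center excess and the relic density
then determine the mass splitting to be a few keV, so that the annihilation opens only above a relative
velocity of $115-270$ km/s. It takes place in the Milky Way, while its rate in dwarf spheroidal galaxies is
lower by more than three orders of magnitude. The model needs no resonance, no cancellation and no light extra
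Higgs doublet, and its nucleon scattering cross section is below the LZ limit. The relic density is obtained
from upper and lower bounds which we prove for the coupled Boltzmann equations. A heavy type-II doublet can
reduce the accompanying gamma-ray line by an order of magnitude.
\end{abstract}

\maketitle

\section{Introduction}

A thermal relic with a weak-scale mass is among the best motivated candidates for dark matter (DM).
Its annihilation may be visible in gamma rays, and its scattering in underground detectors.
Both kinds of search are now sensitive enough to test the simplest models.

The Fermi-LAT data contain an excess of GeV photons from the Galactic Center~\cite{Goodenough}.
Its spectrum is fit by DM of mass $30-50$ GeV annihilating into $b\bar{b}$, with a cross section of
$(1-2)\times 10^{-26}$ cm$^3$/s~\cite{Daylan,Calore,DiMauroWinkler}. Unresolved pulsars remain a possible
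alternative~\cite{Bartels}. Okada and Seto~\cite{OkadaSeto} explained the excess with a real scalar coupled
to the type-II two-Higgs-doublet model. In their model the DM has a mass of $31-40$ GeV and annihilates near
the pole of an extra Higgs boson of mass $60-80$ GeV.

Two later results make such explanations difficult. First, the LZ experiment limits the spin-independent
cross section to $2.2\times10^{-48}$ cm$^2$ at $40$ GeV~\cite{LZ}. Recent surveys find that $s$-channel scalar
portals survive only in narrow resonance regions~\cite{DiMauroHiggs,Kong}. This problem is avoided by
pseudoscalar exchange or by annihilation into on-shell mediators~\cite{Pospelov,Abdullah,Martin,Hu}.
Second, a velocity-independent cross section implies a signal from dwarf spheroidal galaxies (dSphs).
An analysis of 17.7 years of data~\cite{Kim} gives $\sigma v<9.2\times10^{-27}$ cm$^3$/s for $b\bar{b}$ at
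$40$ GeV. For the Galactic halo adopted there, the dSph limits exclude the 68\% C.L. regions of the excess
for two-body annihilation into $b$, $c$ or light quarks or gluons. They also exclude those for the $4b$
cascade, except in part when the mediator is lighter than about $0.4$ times the DM. The strength of this
conflict depends on the halo normalization (see Ref.~\cite{Hu}), but a resonance of the usual kind or an
on-shell mediator does not remove it.

A suitable velocity dependence does. Proposals include $p$-wave annihilation of DM produced in late
decays~\cite{Choquette}, and annihilation which requires prior up-scattering to an excited
state~\cite{dSphobic}. The closest to this work is the impeded DM of Kopp {\it et al.}~\cite{Kopp}.
They pointed out that a symmetry can make the DM nearly degenerate with its annihilation products.
The cross section is then linear in the velocity, or kinematically forbidden~\cite{Griest} at low velocity,
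and the Galactic Center can be visible while dSphs are not. If the degenerate partner is long-lived, its
decay controls the relic density. This is the co-decay mechanism of Refs.~\cite{Dror,Farina,Okawa}.
We use both ideas. By themselves they give no reason for the threshold to lie between the velocities of
dSphs and those of the Milky Way, which requires a relative mass splitting of $10^{-8}-10^{-7}$.

In this paper, we show that the relic density can supply this number. We add one real scalar to the model
of Ref.~\cite{OkadaSeto}, so that the two singlets form the $Z_3$ scalar of Ref.~\cite{Belanger}, and we break
the $Z_3$ symmetry softly. Because $Z_3$ allows a cubic coupling, the mass splitting is of {\it first} order
in the mixing angle through which the partner decays. The observed abundance requires this angle to be a few
times $10^{-8}$, and the splitting therefore falls in the desired range. To our knowledge this relation has
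not been noticed before. We also prove two-sided bounds on the co-decay abundance, which allow us to obtain
all results from closed formulas. The annihilation spectrum is that of a Higgs-like boson decaying at rest,
as in Ref.~\cite{OkadaSeto}, so that existing two-body fits of the excess can be used.

\section{Higgs-portal scalar dark matter with a nearly degenerate partner}

We introduce two real gauge singlet scalars, the DM $\phi$ and its partner $\eta$. The $Z_3$ symmetry rotates
the phase of $\eta+i\phi$ by $2\pi/3$, and an exact parity $\phi\to-\phi$ keeps the DM stable. The Higgs
sector is of type II: $\Phi_2$ couples to up-type quarks, and $\Phi_1$ to down-type quarks and charged
leptons. We define
\begin{equation}
 \Phi=\Phi_1\cos\beta+\Phi_2\sin\beta,\qquad \Phi'=\Phi_1\sin\beta-\Phi_2\cos\beta ,
\end{equation}
and work in the decoupling limit. Then $\Phi$ contains the vacuum expectation value $v=246$ GeV and the
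Standard Model (SM) Higgs boson $h$. The doublet $\Phi'$ contains the $CP$-even state $H$ and is
heavy, for example $m_H=1.5$ TeV with $\tan\beta=10$, which is allowed by the LHC search for
$H\to\tau\tau$~\cite{ATLAS}.

The terms of the scalar potential which involve the singlets are $V_0+V_\epsilon$, with
\begin{eqnarray}
 V_0&=&\frac{m_0^2}{2}(\eta^2+\phi^2)+\frac{\mu}{6}(\eta^3-3\eta\phi^2)+\frac{\kappa}{8}(\eta^2+\phi^2)^2
 +\frac{\lambda_P}{2}\left(|\Phi_1|^2+|\Phi_2|^2\right)(\eta^2+\phi^2), \\
 V_\epsilon&=&\eta\left[\epsilon\,|\Phi|^2+\epsilon'\left(\Phi^\dagger\Phi'+{\rm H.c.}\right)\right].
 \label{eq:soft}
\end{eqnarray}
Here $V_0$ is $Z_3$ symmetric and gives both singlets the mass $m^2=m_0^2+\lambda_Pv^2/2$. We assume that
$Z_3$ is broken only by the soft couplings to the Higgs fields in $V_\epsilon$.\footnote{
For $\epsilon'=0$ the second doublet plays no role and may be omitted. In that case the $\overline{\rm MS}$
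running generates a term linear in $\eta$ at the rate $2\epsilon m_h^2/(16\pi^2)$ per $e$-fold, which is
$0.7\%$ of the tree-level term $\epsilon v^2/2$. For $\epsilon'\neq0$ we impose Eq.~(\ref{eq:soft}) at the
scale $m_H$. Running from a much higher scale would give a comparable two-loop term, so the predictions for
$\epsilon'\neq0$ are less firm. As for the Higgs mass, we do not address power sensitivity to a cutoff.}
With $\varrho^2=\eta^2+\phi^2$ and $\lambda_P>0$, we have
$V_0\geq\varrho^2(m_0^2/2-|\mu|\varrho/6+\kappa\varrho^2/8)$. Hence the $Z_3$ symmetric vacuum is the global
minimum in the singlet directions if
\begin{equation}
 \mu^2\leq 9\kappa m_0^2 .
 \label{eq:vac}
\end{equation}
We take $\kappa=0.2$, $\lambda_P=5\times10^{-4}$ and $70\ {\rm GeV}\leq m\leq100$ GeV. The Higgs boson
cannot decay into a pair of singlets, so there is no invisible width.

The soft terms have two effects at first order. The first is a shift $\langle\eta\rangle=-\epsilon v^2/(2m^2)$.
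Through the cubic coupling it gives $m_\eta^2-m_\phi^2=2\mu\langle\eta\rangle$, or
\begin{equation}
 \delta\equiv\frac{m_\eta-m_\phi}{m}=-\frac{\mu\,\epsilon\, v^2}{2m^4}.
 \label{eq:delta0}
\end{equation}
We choose the sign $\mu\epsilon<0$, for which the partner is the heavier state. The second effect is a mixing
of $\eta$ with $h$ and $H$, with the angles
\begin{equation}
 \theta_h=\frac{\epsilon v}{m_h^2-m^2},\qquad \theta_H=\frac{\epsilon' v}{m_H^2-m^2}.
\end{equation}
Up to a common sign, the couplings of $\eta$ relative to those of a SM Higgs boson are
\begin{equation}
 \xi_V=\theta_h,\qquad \xi_u=\theta_h-\theta_H\cot\beta\simeq\theta_h,\qquad
 \xi_d=\xi_\ell=\theta_h+\theta_H\tan\beta .
\end{equation}
We define $w=\xi_V/\xi_d$, so that $w=1$ for $\epsilon'=0$. A SM Higgs boson in our mass range decays into
$b\bar{b}$ or $\tau^+\tau^-$ with a probability of about $0.9$~\cite{LHCXS}. The width of $\eta$ is therefore
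\begin{equation}
 \Gamma=\xi_d^2\,(0.9+0.1w^2)\,\Gamma_{\rm SM}(m).
\end{equation}
We use $\Gamma_{\rm SM}=2.0$ and $2.46$ MeV at $80$ and $100$ GeV~\cite{LHCXS}, and the extrapolated value
$1.77$ MeV at $70$ GeV. Eliminating $\epsilon$ from Eq.~(\ref{eq:delta0}), we obtain
\begin{equation}
 \delta=w\,\frac{|\mu|}{m}\,\frac{v\,(m_h^2-m^2)}{2m^3}
 \sqrt{\frac{\Gamma}{(0.9+0.1w^2)\,\Gamma_{\rm SM}}}\; .
 \label{eq:delta}
\end{equation}
In the following, the gamma-ray flux fixes $\mu$ and the relic density fixes $\Gamma$.

We first calculate the cross section for $\phi\phi\to\eta\eta$. The contact term, $s$-channel $\eta$ exchange,
and $t$- and $u$-channel $\phi$ exchange give, at threshold,
\begin{equation}
 -{\cal M}=\kappa-\frac{\mu^2}{4m^2-m^2}+\frac{2\mu^2}{0-m^2}=\kappa-\frac{7\mu^2}{3m^2}.
 \label{eq:amp}
\end{equation}
For a relative velocity $v_r\ll1$, the final particles have the velocity $(v_r^2/4-2\delta)^{1/2}$. Thus
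\begin{equation}
 \sigma v_r=\frac{\sigma_0}{2}\sqrt{v_r^2-v_{\rm th}^2},\qquad
 \sigma_0=\frac{{\cal M}^2}{64\pi m^2},\qquad v_{\rm th}=\sqrt{8\delta},
\end{equation}
and the cross section vanishes for $v_r<v_{\rm th}$. For a Maxwell distribution with one-dimensional
dispersion $u$, the variable $y=v_r^2/(4u^2)$ has the density $(2/\sqrt{\pi})\sqrt{y}\,e^{-y}$. Using
$\int_{2z}^\infty dy\sqrt{y(y-2z)}\,e^{-y}=ze^{-z}K_1(z)$, we find
\begin{equation}
 \langle\sigma v_r\rangle=\frac{2}{\sqrt{\pi}}\,\sigma_0\,u\,F\!\left(\frac{\delta}{u^2}\right),\qquad
 F(z)=z\,e^{-z}K_1(z).
 \label{eq:avg}
\end{equation}
The function $F$ decreases from $F(0)=1$ and behaves as $\sqrt{\pi z/2}\,e^{-2z}$ at large $z$.

In the Galaxy the two $\eta$ particles are produced almost at rest, and they decay within a microsecond. The
photon spectrum is twice that of a DM particle of mass $m/2$ annihilating through a Higgs boson. Since the
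number of DM pairs scales as $1/m^2$, the flux equals that of a two-body model with
\begin{equation}
 m_{\rm 2body}=\frac{m}{2},\qquad (\sigma v)_{\rm 2body}=\frac{1}{2}\langle\sigma v_r\rangle .
\end{equation}
Our mass range corresponds to $m_{\rm 2body}=35-50$ GeV. To reproduce the excess we require
\begin{equation}
 \langle\sigma v_r\rangle_{\rm GC}=2.8\times10^{-26}\ {\rm cm^3/s}\times\frac{m}{80\ {\rm GeV}} .
 \label{eq:GC}
\end{equation}
At $m=80$ GeV this lies in the range used in Ref.~\cite{OkadaSeto}, and at $m=100$ GeV it corresponds to the
best fit of Ref.~\cite{Calore}. We take $u_{\rm GC}=180$ km/s.\footnote{
For a density $\propto r^{-\gamma}$ and a flat rotation curve $v_c$, the isotropic Jeans equation gives the
constant dispersion $u=v_c/\sqrt{\gamma}$. This is $200$ km/s for $v_c=220$ km/s and $\gamma=1.2$. The
steepening of the profile at larger radii lowers it somewhat.}
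Equations~(\ref{eq:amp}), (\ref{eq:avg}) and (\ref{eq:GC}) then give $|\mu|\simeq m$, which satisfies
Eq.~(\ref{eq:vac}). The singlet sector is weakly coupled. Its loop parameter is $\mu^2/(16\pi^2m^2)<0.01$, and
the one-loop equation $16\pi^2d\kappa/d\ln Q=10\kappa^2$ gives $\kappa\simeq0.4$ at the Planck scale.

Next, we turn to the thermal history. We write $x=m/T$, and $Y_i=n_i/s$ for the yields, where $s$ is the
entropy density. At first $\eta$ is effectively stable, and the $Z_3$ symmetry gives $Y_\phi=Y_\eta$. The total
number of singlets is reduced by annihilation through the Higgs boson, with
\begin{equation}
 (\sigma v)_P=\frac{\lambda_P^2v^2\,\Gamma_{\rm SM}(2m)}{m\,(4m^2-m_h^2)^2}
 \simeq(0.4-1.5)\times10^{-6}\,\lambda_P^2\ {\rm GeV}^{-2}.
 \label{eq:portal}
\end{equation}
The standard freeze-out formula~\cite{KolbTurner} gives $x_f\simeq13$ and a yield
$Y_0\simeq(1-5)\times10^{-8}$ for each species.\footnote{
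The cubic coupling also induces $3\to2$ reactions, with $\langle\sigma v^2\rangle=k/m^5$ and $k$ suppressed by
phase space. Even for $k=1$, they alone would leave a yield of about $6\times10^{-8}$. They do not affect our
result, in which $Y_0$ enters only through a logarithm.}
This is far above the value $Y_{\rm obs}=4.37\times10^{-10}\,{\rm GeV}/m$ which corresponds to
$\Omega h^2=0.12$~\cite{Planck}. The singlets nevertheless carry a negligible fraction of the energy density,
so their later decay produces no significant entropy.

The singlet temperature $T_D$ obeys $\dot{T}_D=-2HT_D+\gamma_{\rm el}(T-T_D)$, where $H$ now denotes the Hubble
rate. For Higgs exchange with relativistic fermions, the relaxation rate of Ref.~\cite{Binder} reduces to
\begin{equation}
 \gamma_{\rm el}=\frac{31\pi^3}{189}\,\frac{\lambda_P^2\,T^6}{m^3m_h^4}\sum_fN_c\,m_f^2 .
\end{equation}
With $\sum_f N_cm_f^2\simeq45$ GeV$^2$ and $m=80$ GeV, this gives $\gamma_{\rm el}/H\simeq(T/1.3\ {\rm GeV})^4$.
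Kinetic equilibrium therefore holds at $x_f$ and ends at $x_d\simeq50$. Afterwards
\begin{equation}
 u^2=\frac{T_D}{m}=x_d\left(\frac{g}{g_d}\right)^{2/3}\frac{T^2}{m^2},
 \label{eq:TD}
\end{equation}
where $g$ counts the relativistic degrees of freedom and $g_d$ is its value at $x_d$.

The final abundance is set when $\eta$ decays. We start at a time $t_0$, with $x\simeq25$, when the equilibrium
yield has become negligible and few decays have occurred. The Boltzmann equations are those of
co-decay~\cite{Dror},
\begin{equation}
 \dot{Y}_\phi=-c\,(Y_\phi^2-Y_\eta^2),\qquad \dot{Y}_\eta=c\,(Y_\phi^2-Y_\eta^2)-\Gamma\,Y_\eta ,
 \label{eq:boltz}
\end{equation}
with $c(t)=s\langle\sigma v_r\rangle$ and $Y_\phi(t_0)=Y_\eta(t_0)=Y_0$. We neglect the mass splitting here,
since $\delta/u^2<10^{-3}$ at the relevant time. Let $Y_\infty$ be the final value of $Y_\phi$, and define
\begin{equation}
 C(t)=\int_t^\infty c\,dt',\qquad L=\ln\frac{2Y_0}{Y_\infty},\qquad t_*=t_0+\frac{2L}{\Gamma}.
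\end{equation}
For any positive, nonincreasing and integrable $c(t)$, and any $K>1$ with $\ln 2K\leq L$, the solution satisfies
\begin{equation}
 C(t_*)\;<\;\frac{1}{Y_\infty}\;\leq\;\frac{K}{K-1}\;C\!\left(t_*-\frac{2\ln2K}{\Gamma}\right).
 \label{eq:bounds}
\end{equation}

To prove this, let $r=Y_\eta/Y_\phi$. The ratio stays in $[0,1]$, because $\dot{Y}_\eta>0$ at $r=0$ and
$\dot{Y}_\phi-\dot{Y}_\eta>0$ at $r=1$. Equations~(\ref{eq:boltz}) can be written as
\begin{equation}
 \frac{d}{dt}\frac{1}{Y_\phi}=c\,(1-r^2),\qquad
 \frac{d}{dt}\ln(Y_\phi+Y_\eta)=-\Gamma\,\frac{r}{1+r}.
 \label{eq:two}
\end{equation}
The first equation shows that $Y_\phi$ decreases to a positive limit. The sum $Y_\phi+Y_\eta$ also decreases,
at the rate $\Gamma Y_\eta$. Hence $Y_\eta$ converges and is integrable, so it tends to zero. Integrating the
second equation then gives the exact sum rule
\begin{equation}
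 \Gamma\int_{t_0}^\infty\frac{r}{1+r}\,dt=L .
\end{equation}
Since $r^2\leq2r/(1+r)$ on $[0,1]$, it follows that $\int_{t_0}^\infty r^2dt\leq t_*-t_0$. Let $\chi(t)$ equal
one for $t<t_*$ and zero otherwise. The difference $r^2-\chi$ is nonpositive where $t<t_*$ and nonnegative
where $t>t_*$. Because $c$ is nonincreasing,
\begin{equation}
 \int_{t_0}^\infty c\,(r^2-\chi)\,dt\leq c(t_*)\int_{t_0}^\infty(r^2-\chi)\,dt\leq0 .
\end{equation}
The first of Eqs.~(\ref{eq:two}) now gives $1/Y_\infty\geq1/Y_0+C(t_*)$, which implies the left inequality.

For the right inequality, we use $r/(1+r)\leq1/2$ and $Y_\phi\geq(Y_\phi+Y_\eta)/2$ to obtain
$Y_\phi(t)\geq Y_0\,e^{-\Gamma(t-t_0)/2}$. Integrating the first of Eqs.~(\ref{eq:two}) from $t$ to infinity, we find
\begin{equation}
 \frac{1}{Y_\infty}\leq\frac{e^{\Gamma(t-t_0)/2}}{Y_0}+C(t)
 \label{eq:right}
\end{equation}
for every $t\geq t_0$. At $t=t_*-(2/\Gamma)\ln2K$, the first term on the right equals $1/(KY_\infty)$. This
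completes the proof of Eq.~(\ref{eq:bounds}).

During radiation domination $sT=\bar{M}_P^2/t^2$, where $\bar{M}_P=2.435\times10^{18}$ GeV. Treating $g$ as
constant near $t_*$, we find from Eqs.~(\ref{eq:avg}) and (\ref{eq:TD}) that $c\propto t^{-2}$ and
\begin{equation}
 C(t)=\frac{1}{Y_{\rm obs}}\,\frac{t_c}{t},\qquad
 t_c=\frac{2}{\sqrt{\pi}}\,\sqrt{x_d}\left(\frac{g}{g_d}\right)^{1/3}\frac{\sigma_0\bar{M}_P^2\,Y_{\rm obs}}{m}.
 \label{eq:tc}
\end{equation}
We will find $t_c\simeq10^{-5}$ s, or $T\simeq0.2$ GeV, which is much later than $t_0$ and long before
nucleosynthesis. The yield $Y_\infty$ depends continuously on $\Gamma$. By Eq.~(\ref{eq:right}) it approaches
$Y_0\gg Y_{\rm obs}$ for small $\Gamma$, and by Eq.~(\ref{eq:bounds}) it is far below $Y_{\rm obs}$ for large
$\Gamma$. A width which gives the observed abundance therefore exists. Setting $Y_\infty=Y_{\rm obs}$ in
Eq.~(\ref{eq:bounds}) and dropping $t_0$, we see that every such width obeys
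\begin{equation}
 \frac{2}{t_c}\left(1-\frac{1}{K}\right)(L-\ln2K)\leq\Gamma\leq\frac{2L}{t_c}.
\end{equation}
The range of $Y_0$ found above gives $L\simeq9$. With $K=7$ we obtain
\begin{equation}
 10.9\leq\Gamma\,t_c\leq18 .
 \label{eq:Gamma}
\end{equation}

Equations~(\ref{eq:delta}), (\ref{eq:GC}) and (\ref{eq:Gamma}) determine $\mu$, $\Gamma$ and $\delta$. They are
coupled only through the factor $F$, which is close to one in the Galaxy, and are easily solved by iteration.
As an example, take $m=80$ GeV and $w=1$, and start from $F=0.825$. Equation~(\ref{eq:GC}) gives
$\sigma_0=4.3\times10^{-6}$ GeV$^{-2}$, so that $|{\cal M}|=2.35$ and $|\mu|=1.05\,m$. With
$(g/g_d)^{1/3}=0.81$, Eq.~(\ref{eq:tc}) gives $t_c=1.13\times10^{19}$ GeV$^{-1}$. Then
$\Gamma=(0.97-1.60)\times10^{-18}$ GeV and $\theta_h=(2.2-2.8)\times10^{-8}$. From Eq.~(\ref{eq:delta}),
\begin{equation}
 \delta=(5.1-6.6)\times10^{-8},\qquad v_{\rm th}=190-215\ {\rm km/s}.
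\end{equation}
This gives $\delta/u_{\rm GC}^2=0.14-0.18$, which reproduces the starting value of $F$ within $3\%$.
Table~\ref{tab:results} shows the results for other values of $m$ and $w$.

\begin{table}[t]
\begin{center}
\begin{tabular}{cccccccc}
\hline\hline
\ $m$ [GeV]\ &\ $w$\ &\ $|\mu|/m$\ &\ $F_{\rm GC}$\ &\ $t_c$ [$\mu$s]\ &\ $\Gamma$ [$10^{-18}$ GeV]\ &
\ $m_\eta-m_\phi$ [keV]\ &\ $v_{\rm th}$ [km/s]\ \\
\hline
70  & 1   & 0.98 & 0.73 & 9.6 & $0.75-1.24$ & $5.4-7.0$ & $235-270$ \\
80  & 1   & 1.05 & 0.82 & 7.4 & $0.97-1.60$ & $4.1-5.2$ & $190-215$ \\
100 & 1   & 1.19 & 0.94 & 5.2 & $1.37-2.27$ & $1.9-2.5$ & $120-135$ \\
70  & 1/3 & 0.94 & 0.90 & 7.7 & $0.93-1.53$ & $2.0-2.6$ & $145-165$ \\
80  & 1/3 & 1.02 & 0.94 & 6.5 & $1.10-1.81$ & $1.5-1.9$ & $115-130$ \\
\hline\hline
\end{tabular}
\end{center}
\caption{Parameters which give the flux of Eq.~(\ref{eq:GC}) and $\Omega h^2=0.12$, for $\kappa=0.2$, $L=9$,
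$x_d=50$ and $(g/g_d)^{1/3}=0.81$. The ranges come from Eq.~(\ref{eq:Gamma}).}
\label{tab:results}
\end{table}

The threshold is insensitive to the estimates which enter it. For $\mu^2\gg\kappa m^2$ the formulas above give
\begin{equation}
 v_{\rm th}\propto w^{1/2}\,L^{1/4}\,x_d^{-1/8}\,\sigma_0^{-1/8}.
\end{equation}
A factor of three in the normalization of the excess changes $v_{\rm th}$ by about $15\%$. Varying $\lambda_P$
from $10^{-3}$ to $10^{-4}$ changes it by about $-7\%$ to $+20\%$. We estimate that the variation of $g$ across
the QCD crossover changes $C$ by less than about $20\%$, and hence $v_{\rm th}$ by about $5\%$. The preferential
annihilation of fast particles has an effect of similar size.\footnote{
For $\sigma v_r\propto v_r$ an annihilating pair carries the mean kinetic energy $7T_D/2$ instead of $3T_D$.
This lowers $T_D$ by an extra factor proportional to $Y_\phi^{1/6}$. The effect operates once $\eta$ decays
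before it rescatters, that is, for $Y_\phi\lesssim2LY_\infty$. We thus estimate that $c$ is reduced by at most
$(2L)^{-1/12}\simeq0.8$. Equation~(\ref{eq:bounds}) itself remains valid, since $c$ is still decreasing.}

We now compare dSphs with the Galactic Center. From Eq.~(\ref{eq:avg}),
\begin{equation}
 R\equiv\frac{\langle\sigma v_r\rangle_{\rm dSph}}{\langle\sigma v_r\rangle_{\rm GC}}
 =\frac{u_{\rm dSph}}{u_{\rm GC}}\,\frac{F(\delta/u_{\rm dSph}^2)}{F(\delta/u_{\rm GC}^2)} .
\end{equation}
We take $u_{\rm dSph}=20$ km/s, which corresponds to a halo with a maximum circular velocity
$V_{\rm max}\simeq30$ km/s. Every entry of Table~\ref{tab:results} then has $\delta/u_{\rm dSph}^2>4.1$, and
$R<10^{-4}$. Even for $u_{\rm dSph}=30$ km/s we have $R\lesssim10^{-2}$. For small halos no assumption on the
velocity distribution is needed. Two bound particles have $v_r\leq2v_{\rm esc}$, and the central escape
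velocity of a Navarro-Frenk-White halo is $3.04\,V_{\rm max}$. The process is therefore forbidden if
$V_{\rm max}<v_{\rm th}/6.1$, which is $31$ km/s in our example.

What remains in dSphs is the annihilation of Eq.~(\ref{eq:portal}). It is below $5\times10^{-30}$ cm$^3$/s,
or $2\times10^{-4}$ of Eq.~(\ref{eq:GC}), and it is also the only channel open at recombination. In total, the
cross section in dSphs with $u_{\rm dSph}\leq20$ km/s is less than $3\times10^{-4}$ of that at the Galactic
Center. This is three orders of magnitude below the limit of Ref.~\cite{Kim}.

If $Z_3$ has further sources of breaking, such as an independent term linear in $\eta$, then $\delta$ is no
longer predicted, although it remains radiatively stable. Since $F$ is decreasing, we still have
$R\leq u_{\rm dSph}/u_{\rm GC}\simeq0.1$ for every $\delta\geq0$. The Galactic signal survives as long as
$\delta\lesssim u_{\rm GC}^2$.

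We also calculate the elastic scattering off nucleons. The exchange of $\eta$ is suppressed by the tiny mixing
angles, and the exchange of $h$ gives
\begin{equation}
 \sigma_{\rm SI}=\frac{\lambda_P^2f_N^2m_N^4}{4\pi m_h^4(m+m_N)^2}
 \simeq3.6\times10^{-49}\ {\rm cm}^2\left(\frac{\lambda_P}{5\times10^{-4}}\right)^2
 \left(\frac{80\ {\rm GeV}}{m}\right)^2 ,
\end{equation}
where $f_N=0.308$~\cite{Hoferichter}. This is below the LZ limit~\cite{LZ} for $\lambda_P\leq10^{-3}$
throughout our mass range. No cancellation is involved. A small $\lambda_P$ is also radiatively stable, because
the singlets decouple from the SM when $\lambda_P$, $\epsilon$ and $\epsilon'$ vanish.

Finally, we discuss the signals from the Milky Way itself, which the threshold does not remove. The decay
$\eta\to\gamma\gamma$ gives a line at the energy $m/2$. For $w=1$ and $m=80$ GeV its branching ratio is
$9\times10^{-4}$~\cite{LHCXS}, equivalent to a two-body cross section of $1.3\times10^{-29}$ cm$^3$/s. Line
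searches already constrain Higgs-like final states at about this level~\cite{Foster,Luque}. The second doublet
is useful here. The $W$ and top loops are proportional to $\theta_h$, so the branching ratio is multiplied by
approximately $w^2/(0.9+0.1w^2)$. This factor is $0.12$ for $w=1/3$, which is obtained with
$\epsilon'\simeq50\,\epsilon$ for $m_H=1.5$ TeV, $\tan\beta=10$ and $m=80$ GeV. The antiproton flux is close to
that of the equivalent two-body model. For $m=80$ GeV, $(\sigma v)_{\rm 2body}=1.4\times10^{-26}$ cm$^3$/s lies
just below the antiproton limit of $1.5\times10^{-26}$ cm$^3$/s found in Ref.~\cite{Kim}.

The morphology of the excess is unchanged if $u$ is constant in the inner Galaxy. More generally,
$d\ln\langle\sigma v_r\rangle/d\ln u=1+2z(1+K_0/K_1)\lesssim1.8$ with $z=\delta/u_{\rm GC}^2$, so a $15\%$
variation of $u$ changes the emissivity by less than about $30\%$. In the smooth halo of a galaxy cluster, with
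$u\simeq1000$ km/s, the cross section is six to eight times the Galactic one, while small subhalos are dark.
We have not refit the gamma-ray data with this velocity dependence, nor reanalyzed the line, antiproton and
cluster limits.

\section{Summary}

We have extended the two-Higgs-doublet-portal explanation of the Galactic Center excess by one real scalar,
which a $Z_3$ symmetry makes degenerate with the DM. The DM annihilates into this partner through a cubic
coupling of the order of its mass, and the partner decays at rest, mainly into $b\bar{b}$. The soft breaking
which allows the decay also splits the two masses at first order. Using two-sided bounds on the relic
abundance, we found that the observed density and flux imply a splitting of $1.5-7$ keV and a threshold
velocity of $115-270$ km/s. This result assumes that $Z_3$ is broken only through the couplings to the Higgs
fields, with the sign which makes the partner heavier.

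The model reproduces the two-body spectrum and flux used to fit the excess, and it satisfies the LZ limit
without a resonance or a cancellation. Its cross section in dSphs is more than three orders of magnitude below
the Galactic one, so the dSph limits which disfavor velocity-independent models do not constrain it. A
detection of annihilation radiation from a low-mass dSph would exclude the model. Searches for a line at
$35-50$ GeV, antiproton measurements and observations of galaxy clusters provide complementary tests.

\end{document}
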